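\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\title{Rational cross-dinv by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dinv}{\mathtt{dinv}}
\newcommand{\arm}{\mathrm{arm}}
\newcommand{\leg}{\mathrm{leg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
Let $Q$ be the Huang--Jiang--Oblomkov quadratic form on the gaps $G$ of the semigroup $\langle a,b\rangle$. Huang proved by bijections that its polarization computes the cross-$\dinv$ of two Dyck paths, and deduced that $Q(\bn)\ge\|\bn\|_\infty^2/|G|$ for nonnegative decreasing $\bn$. We obtain both results from one summation by parts, which writes $Q(\bn)$ as a sum of products of a horizontal and a vertical difference of $\bn$. The same formula improves the bound to
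\[ Q(\bn)\ge \frac{a}{2(a-1)}\,\|\bn\|_\infty^2,\]
which is sharp for all coprime $1<a<b$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Let $1<a<b$ be coprime integers. The statistic $\dinv$ on rational Dyck paths governs the dimensions of the cells in the compactified Jacobian of the singularity $x^a=y^b$, by work of Gorsky and Mazin \cite{GM13}. The paths may be viewed as the Young diagrams contained in
\[ G=\{(x,y)\in\Z_{\ge1}^2: g(x,y)>0\},\qquad g(x,y)=ab-ax-by,\]
and $g$ identifies $G$ with the set of gaps of the numerical semigroup $\langle a,b\rangle$.

In the study of Quot schemes of this singularity by Huang, Jiang, and Oblomkov \cite{HJO26}, the role of $\dinv$ passes to the quadratic form
\[ Q(\bn)=\sum_{i,j\in G}K\bigl(g(j)-g(i)\bigr)\,n_in_j,\qquad K(d)=\one_{0\le d<a}-\one_{b\le d<a+b},\]
considered on the cone
\[ C_\R=\{\bn\in\R_{\ge0}^G: n_j\ge n_i\text{ whenever }g(j)-g(i)\in\langle a,b\rangle\}.\]
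Huang \cite{Hua26} found a combinatorial formula for the polarization of $Q$ and used it to show that $Q$ is positive definite on $C_\R$. This makes the series in \cite{HJO26} for the groupoid volume of finite modules converge, and it is an input to the Rogers--Ramanujan type identities of Huang, Lau, and Ono \cite{HLO26}. Oblomkov \cite{Obl26} has since proved that the volume is finite for every plane branch, by counting modules. For the combinatorial formula, the only earlier proof we know is Huang's.

That proof starts from the bilinear form with kernel $K$, which can be negative on a pair of diagrams. Its value is expressed through arrows from one diagram to the boundary of the other. The arrows are split into two classes, each class is matched with a set of cells by its own bijection, and the resulting counts combine after symmetrization. Positive definiteness then requires a decomposition of vectors in $C_\R$ into diagrams, and a separate argument that nonempty diagrams have positive $\dinv$.

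We use a different bilinear form with the same symmetrization. It is visibly nonnegative on $C_\R$, and its value on two diagrams is the desired count of cells by inspection. All that needs proof is that its quadratic form is $Q$, and this is a comparison of coefficients. No bijection or decomposition of the cone is needed.

Two ingredients have precedents. Recording a cell by the end of its row and the top of its column is standard for arm-and-leg statistics; see Loehr and Warrington \cite{LW09}, Mazin \cite{Maz13}, and Garsia and Xin \cite{GX16}. Telescoping along the rows of one diagram and the columns of another is the method behind the mixed arm-and-leg character formula of Nakajima and Yoshioka \cite[Section~2]{NY05}; see also \cite[Lemma~6]{CO12}. Our proofs do not rely on results from any of the papers cited.

\subsection{Definitions and Main Results}
We draw the $x$-axis eastward and the $y$-axis northward. A vector $\bn\in\R^G$ is extended by zero to $\Z_{\ge1}^2$, and its horizontal and vertical differences are
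\[ u_\bn(x,y)=n_{x,y}-n_{x+1,y},\qquad v_\bn(x,y)=n_{x,y}-n_{x,y+1}.\]
Reading a fraction with denominator $0$ as $+\infty$, put
\[ H=\Bigl\{(p,q)\in\Z_{\ge0}^2:\frac{q}{p+1}<\frac ab<\frac{q+1}{p}\Bigr\}
=\{(p,q)\in\Z_{\ge0}^2:-a<ap-bq<b\}.\]
Everything in this paper follows from the next identity.

\begin{theorem}\label{thm:identity}
For every $\bn\in\R^G$,
\begin{equation}\label{eq:identity}
Q(\bn)=\sum_{x,y\ge1}\ \sum_{(p,q)\in H}u_\bn(x+p,y)\,v_\bn(x,y+q).
\end{equation}
\end{theorem}

A \emph{subdiagram} is a set $D\subseteq G$ that contains every cell of $G$ weakly southwest of one of its own cells. For $c\in D$, let $\arm_D(c)$ and $\leg_D(c)$ be the numbers of cells of $D$ due east and due north of $c$, respectively. Following \cite{Hua26}, define for subdiagrams $D$ and $E$
\[ \dinv_D^E=\#\{c\in D\cap E:(\arm_D(c),\leg_E(c))\in H\},\qquad
\dinv(D,E)=\frac{\dinv_D^E+\dinv_E^D}{2}.\]
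The latter is the \emph{cross-$\dinv$}, and the classical statistic is $\dinv(D)=\dinv(D,D)$. Let $B$ be the symmetric bilinear form with $B(\bn,\bn)=Q(\bn)$. The next two statements together comprise Theorems~1.1--1.3 of \cite{Hua26}.

\begin{theorem}[Huang]\label{thm:cross}
Any two subdiagrams $D,E$ satisfy $B(\one_D,\one_E)=\dinv(D,E)$. In particular, $Q(\one_D)=\dinv(D)$.
\end{theorem}

\begin{theorem}[Huang]\label{thm:positive}
If $\bn,\bn'\in C_\R$, then $B(\bn,\bn')\ge0$ and $Q(\bn)\ge\|\bn\|_\infty^2/|G|$. In particular, $Q(\one_D)>0$ for every nonempty subdiagram $D$.
\end{theorem}

Our proof of this bound uses only the terms of \eqref{eq:identity} with $p=q=0$. Keeping more terms gives the best constant, which does not depend on $b$. This refinement appears to be new, and it is not needed for the preceding theorems.

\begin{theorem}\label{thm:sharp}
If $\bn\in C_\R$, then
\[ Q(\bn)\ge\frac{a}{2(a-1)}\,\|\bn\|_\infty^2.\]
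Equality holds for some nonzero integer vector $\bn\in C_\R$.
\end{theorem}

Thus a vector $\bn\in C_\R$ with $Q(\bn)\le N$ has $\|\bn\|_\infty\le\sqrt{2N}$, whatever $a$ and $b$ are. This replaces the cutoff $\sqrt{N|G|}$ given in \cite{Hua26} for computing the series of \cite{HJO26} through degree $N$.

\begin{remark}
Take $(a,b)=(3,4)$ and index the cells by their values $1,2,5$. Then \eqref{eq:identity} reads
\[ n_1^2+n_2^2+n_5^2+n_1n_2-n_1n_5=(n_5-n_2)(n_5-n_1)+n_2(n_5-n_1)+n_2n_1+n_2^2+n_1^2.\]
The cone is $0\le n_1,n_2\le n_5$, and every factor on the right is nonnegative there.
\end{remark}

\section{Preliminaries}\label{sec:prelim}
For $i,j\in G$, we have $g(j)-g(i)\in\langle a,b\rangle$ exactly when $j$ is weakly southwest of $i$. Indeed, if $g(j)-g(i)=ap+bq$ with $p,q\in\Z_{\ge0}$, then $j+(p,q)$ is a cell of $G$ with the same value as $i$, so it equals $i$; the converse is clear. Hence $C_\R$ consists of the vectors with $u_\bn\ge0$ and $v_\bn\ge0$ on $\Z_{\ge1}^2$. It contains $\one_D$ for each subdiagram $D$, and $\|\bn\|_\infty=n_{1,1}$ for $\bn\in C_\R$.

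Call an unordered pair of cells of $\Z_{\ge1}^2$, possibly equal, a \emph{hook pair} if neither cell exceeds the other in both coordinates. These are the pairs
\[ \{(x+p,y),\,(x,y+q)\}\qquad(x,y\ge1,\ p,q\ge0).\]
Each hook pair has just one such expression, since $(x,y)$ must be the coordinatewise minimum of its two cells.

For $S\subseteq\Z_{\ge0}^2$ and finitely supported arrays $\bn,\bn'$ on $\Z_{\ge1}^2$, define the bilinear form
\[ T_S(\bn,\bn')=\sum_{x,y\ge1}\ \sum_{(p,q)\in S}u_\bn(x+p,y)\,v_{\bn'}(x,y+q).\]
Only finitely many terms are nonzero. Multiplying out the two differences and shifting $p$ and $q$, with $(x,y)$ fixed, gives the summation by parts formula
\begin{equation}\label{eq:parts}
T_S(\bn,\bn)=\sum_{x,y\ge1}\ \sum_{p,q\ge0}\kappa_S(p,q)\,n_{x+p,y}\,n_{x,y+q},
\end{equation}
where
\[ \kappa_S(p,q)=\one_S(p,q)-\one_S(p-1,q)-\one_S(p,q-1)+\one_S(p-1,q-1).\]
The right side of \eqref{eq:parts} has one term for each hook pair.

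\section{Proof of Theorem~\ref{thm:identity}}
We compare the coefficients of each monomial $n_in_j$, with $i,j\in G$, in $Q(\bn)$ and in $T_H(\bn,\bn)$. For $i=j$ they are $K(0)=1$ and $\kappa_H(0,0)=1$. For $i\ne j$, the coefficient in $Q$ is $K(d)+K(-d)$, where $d=g(j)-g(i)$. If $\{i,j\}$ is not a hook pair, then $|d|\ge a+b$, so both coefficients vanish.

This leaves $i=(x+p,y)$ and $j=(x,y+q)$ with $(p,q)\ne(0,0)$, for which $d=ap-bq$. Let $w(t)=\one_{-a<t<b}$. The equality $\one_H(r,s)=w(ar-bs)$ holds for $r,s\ge0$ by definition. It also holds when one of $r,s$ is $-1$ and the other is nonnegative, because both sides are then zero. It therefore applies to all four terms of $\kappa_H(p,q)$, and
\begin{align*}
\kappa_H(p,q)&=\bigl(w(d)-w(d-a)\bigr)+\bigl(w(d+b-a)-w(d+b)\bigr)\\
&=\bigl(\one_{-a<d\le0}-\one_{b\le d<a+b}\bigr)+\bigl(\one_{0\le d<a}-\one_{-a-b<d\le-b}\bigr)\\
&=K(d)+K(-d).
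\end{align*}
By \eqref{eq:parts}, the coefficients agree in this case too. \qed

\section{Proof of Theorem~\ref{thm:cross}}
Fix $c=(x,y)$. The factor $u_{\one_D}(x+p,y)$ equals $1$ when $(x+p,y)$ is the last cell in a row of $D$, that is, when $c\in D$ and $p=\arm_D(c)$. Otherwise it equals $0$. Likewise, $v_{\one_E}(x,y+q)$ is the indicator of the condition that $c\in E$ and $q=\leg_E(c)$. Hence
\[ T_H(\one_D,\one_E)=\dinv_D^E.\]
Since $T_H$ is bilinear and $T_H(\bn,\bn)=Q(\bn)$ on all of $\R^G$ by Theorem~\ref{thm:identity}, we have
\begin{equation}\label{eq:polar}
B(\bn,\bn')=\tfrac12\bigl(T_H(\bn,\bn')+T_H(\bn',\bn)\bigr).
\end{equation}
Now take $\bn=\one_D$ and $\bn'=\one_E$. \qed

\section{Proof of Theorem~\ref{thm:positive}}
Every term of $T_H$ is nonnegative on $C_\R\times C_\R$, so \eqref{eq:polar} gives $B(\bn,\bn')\ge0$.

For the bound, walk from $(1,1)$ until leaving $G$, stepping east from a cell $c$ if $u_\bn(c)\le v_\bn(c)$ and north otherwise. Let $c_1,\dots,c_k$ be the cells of $G$ visited. The step from $c_t$ lowers the entry of $\bn$ by $\delta_t=\min\{u_\bn(c_t),v_\bn(c_t)\}$, so $\sum_t\delta_t=n_{1,1}$. Since $(0,0)\in H$, Theorem~\ref{thm:identity} and the Cauchy--Schwarz inequality give
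\[ Q(\bn)\ge\sum_{t=1}^k u_\bn(c_t)\,v_\bn(c_t)\ge\sum_{t=1}^k\delta_t^2\ge\frac{n_{1,1}^2}{k}\ge\frac{\|\bn\|_\infty^2}{|G|}.\]
The last assertion is the case $\bn=\one_D$. \qed

\section{Proof of Theorem~\ref{thm:sharp}}
We select terms of \eqref{eq:identity} that add up to the quadratic form of the root system $A_{a-1}$. For $k,y\ge1$, put
\[ x_k=1+\lfloor (k-1)b/a\rfloor,\qquad m_{k,y}=n_{x_k,y}.\]
The $x_k$ increase strictly because $b>a$. Let $\Delta=\{(q,q):q\in\Z_{\ge0}\}$. Writing each horizontal difference of $\bfm=(m_{k,y})$ as a sum of horizontal differences of $\bn$, we get
\[ T_\Delta(\bfm,\bfm)=\sum_{k,y\ge1}\ \sum_{q\ge0}\ \sum_{p=x_{k+q}-x_k}^{x_{k+q+1}-x_k-1}u_\bn(x_k+p,y)\,v_\bn(x_k,y+q).\]
As $|x_{k+r}-x_k-rb/a|<1$ for all $r\ge0$, every $p$ in the inner sum satisfies $qb/a-1<p<(q+1)b/a$, which says that $(p,q)\in H$. So these are distinct terms of \eqref{eq:identity}. The omitted terms are nonnegative, and thus $Q(\bn)\ge T_\Delta(\bfm,\bfm)$.

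Consider the antidiagonal sums $s_r=\sum_{k+y=r+1}m_{k,y}$ for $r\ge1$. We have $s_1=n_{1,1}$. Also $s_r=0$ for $r\ge a$, since $ax_k+by>(k+y-1)b=rb$ then puts $(x_k,y)$ outside $G$. The coefficient $\kappa_\Delta(p,q)$ is $1$ if $p=q=0$, is $2$ if $p=q>0$, is $-1$ if $|p-q|=1$, and is $0$ otherwise. Any two cells on equal or adjacent antidiagonals form a hook pair, so \eqref{eq:parts} gives
\[ T_\Delta(\bfm,\bfm)=\sum_{r=1}^{a-1}\bigl(s_r^2-s_rs_{r+1}\bigr)
=\frac{s_1^2}{2}+\frac12\sum_{r=1}^{a-1}(s_r-s_{r+1})^2
\ge\frac{s_1^2}{2}+\frac{s_1^2}{2(a-1)},\]
where the last step is the Cauchy--Schwarz inequality. This is the asserted bound.

For equality, let $n_{1,y}=a-y$ for $1\le y\le a-1$, and let all other entries be zero. These cells lie in $G$ because $g(1,a-1)=b-a>0$, so $\bn\in C_\R$. A nonzero term of \eqref{eq:identity} must have $x=1$ and $p=0$, and $(0,q)\in H$ forces $q=0$. Therefore
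\[ Q(\bn)=\sum_{y=1}^{a-1}(a-y)=\frac{a(a-1)}2=\frac{a}{2(a-1)}\,\|\bn\|_\infty^2,\]
so the constant cannot be increased. \qed

\end{document}
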